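\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gr}{gr}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title{Toric ideals of graphs glued along arbitrary subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

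\begin{abstract}
Let $G$ be the union of two graphs $G_1$ and $G_2$ that meet in $H$. Favacchio, Hofscheier, Keiper, and Van Tuyl showed that the toric ideal $I_G$ is a saturation of $I_{G_1}+I_{G_2}$ when $H$ is a suitable path and $G_1$ is bipartite. We give necessary and sufficient conditions for this conclusion, with no restriction on the three graphs. When $H$ is complete, we determine when no saturation is needed, and we show that deciding this is coNP-complete. For any toric splitting $I=I_1+I_2$, we prove that the Betti numbers satisfy the K\"unneth formula if and only if the heights add. For gluings that do not split, we resolve the edge ring of $G$ by tensor products of monomial ideals of the two sides. This gives an exact formula for the Betti numbers of any two graphs glued at a vertex.
\end{abstract}
\maketitle

\section{Introduction}

The minimal free resolution of a toric ideal is usually hard to compute, and one would like to assemble it from smaller pieces. With this aim, Favacchio, Hofscheier, Keiper, and Van Tuyl \cite{FHKV} studied \emph{toric splittings}, that is, equalities $I=I_1+I_2$ in which all three ideals are toric.

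Their main theorem concerns the toric ideal $I_G$ of a graph $G$ obtained by gluing $G_1$ and $G_2$ along a common subgraph $H$. Suppose that $H$ is a path, that its inner vertices have degree two in $G$, and that $G_1$ is bipartite. Then \cite[Theorem 4.5]{FHKV} states that
\begin{equation}\label{eq:sat}
 I_G=(I_{G_1}+I_{G_2}):f^\infty ,
\end{equation}
where $f$ is the product of the even-numbered edges of $H$. If $H$ is an edge, then $f=1$, and the Betti numbers of $I_G$ are given by the K\"unneth formula \cite[Theorem 4.11]{FHKV}. The last section of \cite{FHKV} asks what happens when $H$ is a complete graph, and how the Betti numbers behave under a general splitting.

Gimenez and Srinivasan \cite[Theorem 3.4]{GS} proved that, for connected graphs glued along an edge, the bipartite hypothesis is also necessary. They also obtained the K\"unneth formula for homogeneous toric ideals that share one variable \cite[Theorem 2.2]{GS}. Katsabekis and Thoma \cite{KT1,KT2} characterized the existence of a splitting in terms of minimal binomial generating sets. In this paper the gluing is given, and we look for conditions that can be read from the graphs.

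The following example lies outside the gluing theorems above. Let $G_1$ be the wheel with hub $v$ and rim $u,x,y,w$, and glue to it, along the triangle $uvw$, the graph $G_2$ formed by this triangle and one new vertex adjacent to $u$ and $w$. Neither graph is bipartite. Nevertheless $I_G=I_{G_1}+I_{G_2}$, and the K\"unneth formula holds. If the edge $xy$ is deleted, then the ideal no longer splits (Example \ref{ex:wheel}).

In Section \ref{sec:betti} we treat arbitrary positively graded toric ideals. We show that a toric splitting satisfies the K\"unneth formula if and only if $\hgt I=\hgt I_1+\hgt I_2$ (Theorem \ref{thm:kunneth}). For graphs this condition says that $I_H=0$. When $I_H\neq0$, the Betti numbers of $G_1$, $G_2$, and $H$ need not determine those of $G$.

Section \ref{sec:glue} contains our main result, Theorem \ref{thm:sat}. For arbitrary $G_1$, $G_2$, and $H$, it decides whether \eqref{eq:sat} holds for some monomial $f$. If the three graphs are connected, the answer is that
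\begin{center}
\emph{\eqref{eq:sat} holds for some $f$ if and only if $H$ is not bipartite or some $G_i$ is bipartite.}
\end{center}
Theorem \ref{thm:ears} then determines, for $H$ induced in $G_1$, exactly which $f$ work for every $G_2$. One consequence is that \cite[Theorem 4.5]{FHKV} holds, with the same $f$, without any condition on degrees.

In Section \ref{sec:clique} we answer the question about complete graphs. There are exactly two obstructions to $I_G=I_{G_1}+I_{G_2}$ (Theorem \ref{thm:clique}). Deciding whether the equality holds is coNP-complete (Theorem \ref{thm:hard}). So, unless $\mathrm{P}=\mathrm{NP}$, no criterion for the case $f=1$ can be checked in polynomial time.

In Section \ref{sec:nonsplit} we drop the assumption that the ideal splits. For every gluing, we construct a finite resolution of the edge ring of $G$ by tensor products of monomial ideals of the two sides (Theorem \ref{thm:complex}). We obtain an exact formula for all multigraded Betti numbers in two cases (Theorem \ref{thm:bars}). The first is that of any two graphs glued at a vertex. The second is the setting of \cite[Theorem 4.5]{FHKV}, when $G_2$ has a normal edge ring.

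The necessary background is collected in Section \ref{sec:background}, and Section \ref{sec:future} lists what remains open.

\section{Notation and Background}\label{sec:background}

\subsection{Toric ideals}
Let $\K$ be a field and $R=\K[x_1,\ldots,x_s]$. Let $L\subseteq\Z^s$ be the kernel of an integer matrix. The \emph{toric ideal} with lattice $L$ is
\[
 I=\langle x^y-x^{y'}\mid y,y'\in\N^s,\ y-y'\in L\rangle .
\]
It is prime, and its height is the rank of $L$ \cite[Chapter 4]{St}.

We will often use the following standard fact. Suppose that $J$ is generated by differences of monomials. A \emph{move} replaces a factor of a monomial that is one term of a generator by the other term. Then two monomials are congruent modulo $J$ if and only if they are connected by a sequence of moves.

A grading of $R$ by a free abelian group is \emph{positive} if the variables are homogeneous and some homomorphism to $\Z$ is positive on all their degrees. For a finitely generated graded module $M$, put
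\[
 \beta_{i,b}(M)=\dim_\K\Tor_i^R(M,\K)_b,\qquad B_M(z,t)=\sum_{i,b}\beta_{i,b}(M)z^it^b .
\]

\subsection{Toric ideals of graphs}
Graphs are finite and simple. The edges of $G$ are the variables of $R=\K[E(G)]$, and the edge $uv$ has degree $\e_u+\e_v\in\Z^{V(G)}$. Let $\N G$ and $\Z G$ be the semigroup and the group generated by these degrees. Let $L_G$ be the kernel of the degree map $\Z^{E(G)}\to\Z^{V(G)}$, and let $I_G$ be its toric ideal. The \emph{edge ring} $\K[G]=R/I_G$ has the basis $\{x^a\mid a\in\N G\}$. The toric ideal of a subgraph is regarded as an ideal of $R$; this does not change its Betti numbers.

Let $\gamma$ be a walk with vertices $v_0,\ldots,v_k$ and edges $e_1,\ldots,e_k$. We say that $v_j$ is at \emph{position} $j$; on a closed walk, positions are read cyclically. The \emph{halves} of $\gamma$ are the monomials $\gamma^+=e_1e_3\cdots$ and $\gamma^-=e_2e_4\cdots$. They satisfy
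\begin{equation}\label{eq:walk}
 \deg\gamma^+-\deg\gamma^-=\e_{v_0}-(-1)^k\e_{v_k}.
\end{equation}
The next lemma is a form of the usual decomposition into alternating walks; compare \cite{OH,Vi}.

\begin{lemma}\label{lem:walks}
Let $W\subseteq V(G)$. Let $m,m'$ be monomials whose degrees agree outside $W$, and let $n=\gcd(m,m')$. Then there are walks $\gamma_j$ and signs $\epsilon_j$ with
\[
 m=n\prod_j\gamma_j^{\epsilon_j},\qquad m'=n\prod_j\gamma_j^{-\epsilon_j},
\]
such that each $\gamma_j$ is of one of the following kinds:
\begin{enumerate}[label=(\roman*)]
\item a walk with both ends in $W$ and no inner vertex in $W$;
\item a closed even walk in which no vertex occurs at two positions of the same parity.
\end{enumerate}
\end{lemma}

\begin{proof}
At each vertex outside $W$, pair the incident edges of $m/n$ with those of $m'/n$, counted with multiplicity. Following the pairings partitions these edges into alternating walks, each of which is of kind (i) or is closed and even. If a vertex occurs at two positions of the same parity in a closed walk, cut the walk there into two closed even walks, and repeat.
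\end{proof}

\section{Betti numbers of toric splittings}\label{sec:betti}

We first determine the exact range of the K\"unneth formula. The proof combines reduction to the diagonal with a classical argument on ideals of the principal class; compare \cite{Da}.

\begin{theorem}\label{thm:kunneth}
Let $I=I_1+I_2$ be a toric splitting, with lattices $L,L_1,L_2$. Suppose that $I$ is homogeneous for a positive grading of $R$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\hgt I=\hgt I_1+\hgt I_2$;
\item $L_1\cap L_2=0$;
\item the tensor product of the minimal free resolutions of $R/I_1$ and $R/I_2$ is the minimal free resolution of $R/I$;
\item $\displaystyle\beta_{i,b}(R/I)=\sum_{i_1+i_2=i,\ b_1+b_2=b}\beta_{i_1,b_1}(R/I_1)\,\beta_{i_2,b_2}(R/I_2)$ for all $i$ and $b$.
\end{enumerate}
\end{theorem}

\begin{proof}
The description by moves shows that $L=L_1+L_2$. Hence $I_1$ and $I_2$ are homogeneous, and (i) is equivalent to (ii). Clearly (iii) implies (iv). For the other implications we coarsen the grading to a positive $\Z$-grading.

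The Hilbert series of $R/I$ is $B_{R/I}(-1,t)/\prod_j(1-t^{\deg x_j})$, and its pole at $t=1$ has order $\dim R/I$. So $B_{R/I}(-1,t)$ vanishes to order exactly $\hgt I$ at $t=1$. The same holds for $I_1$ and $I_2$. Thus (iv) implies (i).

Assume (i). Let $S=R/I_1\otimes_\K R/I_2$, and let $\mathfrak d\subseteq S$ be generated by the elements $d_j=x_j\otimes1-1\otimes x_j$. Then $S/\mathfrak d=R/I$, and there is a surjection
\[
 (R/I)[T_1,\ldots,T_s]\longrightarrow\gr_{\mathfrak d}(S),\qquad T_j\mapsto d_j+\mathfrak d^2 .
\]
The source is a domain of dimension $2s-\hgt I$. The target has the same Hilbert function as $S$, so it has dimension $2s-\hgt I_1-\hgt I_2$. The dimensions agree, and therefore the surjection is an isomorphism. In other words, $d_1,\ldots,d_s$ is a quasi-regular sequence on $S$. A quasi-regular sequence of homogeneous elements of positive degree is regular \cite[Theorem 16.3]{Ma}.

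The Koszul homology of $d_1,\ldots,d_s$ on $S$ is $\Tor^R_\bullet(R/I_1,R/I_2)$, which therefore vanishes in positive homological degrees. So the tensor product in (iii) resolves $R/I$. It is minimal because both factors are.
\end{proof}

\begin{corollary}\label{cor:kunneth}
Let $G_1,G_2$ be subgraphs of $G$ with $I_G=I_{G_1}+I_{G_2}$, and let $H=G_1\cap G_2$. Then
$B_{\K[G]}=B_{\K[G_1]}B_{\K[G_2]}$,
in the standard grading or in the $\Z^{V(G)}$-grading, if and only if $I_H=0$. In that case the projective dimension and the regularity of $\K[G]$ are the sums of those of $\K[G_1]$ and $\K[G_2]$.
\end{corollary}

\begin{proof}
We have $L_{G_1}\cap L_{G_2}=L_H$.
\end{proof}

Recall that $I_H=0$ if and only if each component of $H$ is a tree or has a unique cycle, of odd length. The K\"unneth formulas in \cite[Theorems 2.6, 3.5, 4.11]{FHKV} and \cite[Theorem 2.2]{GS} are instances of Theorem \ref{thm:kunneth}. The next example shows that no formula in the Betti numbers of the pieces can cover all splittings.

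\begin{example}
Let $H$ be the disjoint union of two $4$-cycles. Form each $G_i$ by adding a vertex adjacent to two opposite vertices of one of the cycles, so that $G_1\cong G_2\cong K_{2,3}\sqcup C_4$. If we use different cycles, then $G=K_{2,3}\sqcup K_{2,3}$. If we use the two diagonals of one cycle, then $G=(K_{3,3}-e)\sqcup C_4$. In both cases $G$ is bipartite and each induced cycle lies in $G_1$ or $G_2$, so $I_G=I_{G_1}+I_{G_2}$.

The ideal of $K_{2,3}$ has total Betti numbers $(1,3,2)$. The ideal of $K_{3,3}-e$ has height three and is generated by the $4\times4$ Pfaffians of a skew-symmetric $5\times5$ matrix, so its total Betti numbers are $(1,5,5,1)$. The two gluings therefore give $(1,6,13,12,4)$ and $(1,6,10,6,1)$.
\end{example}

\section{Gluing along an arbitrary subgraph}\label{sec:glue}

We say that $G$ is the \emph{gluing of $G_1$ and $G_2$ along $H$} if $G=G_1\cup G_2$ and $H=G_1\cap G_2$. In this section and the next we write
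\[
 W=V(H),\qquad J=I_{G_1}+I_{G_2},\qquad h=\prod_{e\in E(H)}e .
\]
Let $\kappa(\Gamma)$ be the number of bipartite components of a graph $\Gamma$, isolated vertices included. Define a multigraph $\mathcal N$ as follows. Its nodes are the components of $G_1$ and, separately, the components of $G_2$. Each non-bipartite component of $H$ gives one edge, joining the two nodes that contain it.

\begin{theorem}\label{thm:sat}
Let $G$ be any gluing of $G_1$ and $G_2$ along $H$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $I_G=J:h^\infty$;
\item $I_G=J:f^\infty$ for some monomial $f$;
\item $\kappa(G)+\kappa(H)=\kappa(G_1)+\kappa(G_2)$, and $\mathcal N$ is a forest.
\end{enumerate}
\end{theorem}

\begin{proof}
We show that each condition is equivalent to
\begin{equation}\label{eq:lattice}
 L_G=L_{G_1}+L_{G_2}.
\end{equation}
Clearly (i) implies (ii), and (ii) implies \eqref{eq:lattice} by the description of $J$ by moves. Assume \eqref{eq:lattice}. Let $y,y'\in\N^{E(G)}$ with $y-y'=\ell_1+\ell_2$, where $\ell_i\in L_{G_i}$. The vector $y''=y-\ell_1$ agrees with $y'$ on $E(G_1)\setminus E(H)$ and with $y$ on $E(G_2)\setminus E(H)$. So its negative entries all lie in $E(H)$. For large $k$, the monomial $h^kx^{y''}$ is then congruent to $h^kx^y$ modulo $I_{G_1}$ and to $h^kx^{y'}$ modulo $I_{G_2}$. Thus $I_G\subseteq J:h^\infty$. The reverse inclusion holds because $I_G$ is a prime ideal that contains $J$ and no monomial.

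For (iii), put $Q_\Gamma=\Z^{V(\Gamma)}/\Z\Gamma$. In this group $\e_u=-\e_v$ for each edge $uv$. Hence $Q_\Gamma$ has one summand $\Z$ for each bipartite component and one summand $\Z/2$ for each other component, generated by any vertex of that component. The degree maps send the exact sequence
\[
 0\to\Z^{E(H)}\to\Z^{E(G_1)}\oplus\Z^{E(G_2)}\to\Z^{E(G)}\to0
\]
to the corresponding sequence for vertices. The snake lemma gives an exact sequence
\[
 L_{G_1}\oplus L_{G_2}\to L_G\to Q_H\xrightarrow{\ \psi\ }Q_{G_1}\oplus Q_{G_2}\to Q_G\to0 .
\]
So \eqref{eq:lattice} holds if and only if $\psi$ is injective. This happens if and only if $\ker\psi$ has rank zero and $\psi$ is injective on torsion. The rank of $\ker\psi$ is $\kappa(H)-\kappa(G_1)-\kappa(G_2)+\kappa(G)$. On torsion, $\psi$ is the incidence map of $\mathcal N$ over $\Z/2$, which is injective exactly when $\mathcal N$ is a forest.
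\end{proof}

\begin{corollary}\label{cor:connected}
Suppose that $G_1$, $G_2$, and $H$ are connected and nonempty. Then $I_G=J:h^\infty$ if and only if $H$ is not bipartite or at least one $G_i$ is bipartite. Otherwise $I_G$ is not a saturation of $J$ by any monomial.
\end{corollary}

\begin{proof}
Here $\mathcal N$ has at most one edge. Since $H$ is connected, $G$ is bipartite if and only if both $G_i$ are. So the equation in Theorem \ref{thm:sat}(iii) fails only when $H$ is bipartite and neither $G_i$ is.
\end{proof}

The monomial in \cite[Theorem 4.5]{FHKV} is smaller than $h$, and it does not depend on $G_2$. We now find all monomials in the edges of $H$ with this property. An \emph{ear} is a walk that has both ends in $W$, no inner vertex in $W$, and no edge in $H$. Its ends may coincide. Given a set $F\subseteq E(H)$, put
\[
 f=\prod_{e\in F}e,\qquad M=\N H+\sum_{e\in F}\Z\deg e ,
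\]
and write $a\preceq a'$ if $a'-a\in M$. This is a preorder.

\begin{theorem}\label{thm:ears}
Let $H$ be an induced subgraph of $G_1$, and let $F\subseteq E(H)$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $I_G=J:f^\infty$ for every gluing $G$ of $G_1$ with a graph $G_2$ along $H$;
\item $I_G=J:f^\infty$ when $G_2$ is a second copy of $G_1$;
\item for every ear $\gamma$ of $G_1$ there is a $c\in\N G_1$ with $c\preceq\deg\gamma^+$ and $c\preceq\deg\gamma^-$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $U=V(G_1)\setminus W$ and $A=\K[H]_f=\K[M]$. For $p\in\N^U$, let $D_p$ be the set of elements of $\N G_1+M$ whose restriction to $U$ is $p$. Let $N_p$ be the span of the $x^a$ with $a\in D_p$. Then $\K[G_1]_f=\bigoplus_pN_p$ as an $A$-module.

Let $X_p\subseteq D_p$ consist of the degrees of monomials in the edges outside $H$. Each such edge meets $U$, so $X_p$ is finite, and $D_p=X_p+M$. Thus a minimal element of $X_p$ is minimal in $D_p$, and every element of $D_p$ lies above one of them. We compare (i)--(iii) with the condition
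\begin{equation}\label{eq:least}
 \text{every nonempty $D_p$ has a least element.}
\end{equation}
We have $(R/J)_f=\K[G_1]_f\otimes_A\K[G_2]_f$. The equality $I_G=J:f^\infty$ says that the multiplication map from this ring to $\K[G]_f$ is injective.

\emph{\eqref{eq:least} implies (i).} If $a_p$ is least in $D_p$, then $N_p$ is free over $A$ with basis $x^{a_p}$. Hence $(R/J)_f=\bigoplus_px^{a_p}\otimes\K[G_2]_f$. Each summand maps injectively to $\K[G]_f$. Different summands have different degrees on $U$, so the whole map is injective. It is clear that (i) implies (ii).

\emph{(ii) implies \eqref{eq:least}.} Otherwise some $D_p$ has two inequivalent minimal elements $a$ and $a'$. Let bars denote passage to the second copy. Since $a-a'$ is supported on $W$, the element
\[
 \xi=x^a\otimes x^{\bar a'}-x^{a'}\otimes x^{\bar a}\in N_p\otimes_A\bar N_p
\]
maps to zero in $\K[G]_f$. Make $\K$ an $A$-algebra by sending invertible monomials to $1$ and all other monomials to $0$. Define $\lambda_a\colon N_p\to\K$ by sending $x^c$ to $1$ if $c$ is equivalent to $a$, and to $0$ otherwise. This map is $A$-linear because $a$ is minimal. Now $(\lambda_a\otimes\lambda_{\bar a'})(\xi)=1$. So $\xi\neq0$, contradicting (ii).

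\emph{\eqref{eq:least} implies (iii).} By \eqref{eq:walk}, the degrees of $\gamma^+$ and $\gamma^-$ lie in the same $D_p$. Its least element can be chosen in $X_p\subseteq\N G_1$.

\emph{(iii) implies \eqref{eq:least}.} Let $m,m'$ be monomials in the edges outside $H$ with degrees in $X_p$, and suppose that $\deg m$ is minimal. Decompose them as in Lemma \ref{lem:walks}. If $\gamma_j$ is an ear, take $c$ as in (iii). Then $\deg m-\deg\gamma_j^{\epsilon_j}+c$ belongs to $D_p$ and lies below $\deg m$. By minimality,
\[
 \deg\gamma_j^{\epsilon_j}\preceq c\preceq\deg\gamma_j^{-\epsilon_j}.
\]
If $\gamma_j$ is closed and even, then its halves have equal degrees. Summing over $j$ gives $\deg m\preceq\deg m'$. So $\deg m$ is least.
\end{proof}

\begin{corollary}\label{cor:path}
Let $H$ be an induced subgraph of a bipartite graph $G_1$. Suppose that the ends of all ears of $G_1$ lie on a path $P\subseteq H$, and let $f$ be the product of the even-numbered edges of $P$. Then $I_G=J:f^\infty$ for every $G_2$.
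\end{corollary}

\begin{proof}
Let $\gamma$ be an ear, and let $\eta$ be the subpath of $P$ with the same first and last vertices. Their lengths have the same parity, so $\deg\gamma^+-\deg\gamma^-=\deg\eta^+-\deg\eta^-$ by \eqref{eq:walk}. One of $\eta^+,\eta^-$ divides $f$. Hence $\deg\gamma^+$ and $\deg\gamma^-$ are comparable, and we take $c$ to be the smaller.
\end{proof}

Taking $H=P$ gives \cite[Theorem 4.5]{FHKV} without the hypothesis on the inner vertices. If $H$ is a vertex or an edge, then $f=1$.

\begin{remark}
For $F=\emptyset$, condition (iii) of Theorem \ref{thm:ears} says that every even ear is closed and every odd ear joins the ends of an edge of $H$. Indeed, if the degree of a half of an ear has sum at most one on $W$, then $c$ must equal that degree. This applies to both halves of an even ear, and to the half $\gamma^-$ of an odd ear.
\end{remark}

\section{Gluing along a complete graph}\label{sec:clique}

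In this section $H$ is a complete graph. Then $G_1$ and $G_2$ are induced subgraphs of $G$, and each ear of $G$ lies in exactly one of them. If $|W|\geq3$, then Theorem \ref{thm:sat} shows that $I_G=J:h^\infty$ always holds. We now decide when $I_G=J$.

\begin{definition}
A \emph{necklace} is a closed walk formed by even ears from $u_1$ to $u_2$, \dots, from $u_k$ to $u_1$, such that the \emph{junctions} $u_1,\ldots,u_k$ are distinct and each of $G_1,G_2$ contains at least one of the ears. The \emph{odd vertices} of an ear are those at odd positions. A necklace is \emph{loose} if no edge of $G$ joins an odd vertex of one of its ears to an odd vertex of another.
\end{definition}

For a nonempty set $W'\subseteq W$, let $G_i(W')$ be the component of $G_i-(W\setminus W')$ that contains $W'$. The use of chords in the next proof follows the study of minimal generators in \cite{OH,RTT}.

\begin{theorem}\label{thm:clique}
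Let $G$ be the gluing of $G_1$ and $G_2$ along a complete graph $H$. Then $I_G=I_{G_1}+I_{G_2}$ if and only if both of the following hold:
\begin{enumerate}[label=(\roman*)]
\item for each $W'\subseteq W$ with one or two elements, $G_1(W')$ or $G_2(W')$ is bipartite;
\item there is no loose necklace.
\end{enumerate}
In that case, $B_{\K[G]}=B_{\K[G_1]}B_{\K[G_2]}$ if and only if $|W|\leq3$.
\end{theorem}

\begin{proof}
The last statement follows from Corollary \ref{cor:kunneth}. For monomials $m,m'$, write $m\sim m'$ if $m-m'\in J$.

\emph{Necessity of (i).} If $I_G=J$, then the same equality holds after restriction to any induced subgraph, as one sees by taking the degrees supported on its vertices. Apply this to $G_1(W')\cup G_2(W')$, and use Corollary \ref{cor:connected}.

\emph{Necessity of (ii).} Let $\gamma$ be a loose necklace with the least possible number $k$ of ears, and put $b=\deg\gamma^+=\deg\gamma^-$. So $b_v$ is the number of positions at which $v$ occurs. For a set $X$ of vertices, write $b(X)=\sum_{v\in X}b_v$. For a component $D$ of $G-W$, let $k_D$ be the number of ears of $\gamma$ that pass through $D$.

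We claim that $k_D\leq1$ if $D$ is not bipartite. Say $D\subseteq G_1$, and number the ears so that the last one lies in $G_2$. Suppose that $k_D\geq2$, and consider the part of $\gamma$ from the first ear through $D$ to the last ear through $D$. Since $D$ is connected and not bipartite, this part can be replaced by a single even ear through $D$. No other ear then meets $D$, so we obtain a loose necklace with fewer ears. This proves the claim.

Let $n$ be any monomial of degree $b$. We show that $n$ has at least $k_D$ edges between $D$ and $W$, counted with multiplicity. If $k_D=1$, this holds because $b(D)$ is odd. If $k_D\geq2$, then $D$ is bipartite and $\gamma$ is loose, so the odd vertices of the ears through $D$ form an independent set $O$. An inner vertex at an even position has a neighbor in $O$, so it is not in $O$. Hence $b(O)-b(D\setminus O)=k_D$, and at least $k_D$ edges of $n$ go from $O$ to $W$.

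Since $\sum_Dk_D=k=b(W)$, no monomial of degree $b$ contains an edge of $H$. Consequently a move between monomials of degree $b$ preserves the degree of the factor formed by the edges of $G_1$. These degrees differ for $\gamma^+$ and $\gamma^-$ at a junction between an ear of $G_1$ and an ear of $G_2$. So $\gamma^+\not\sim\gamma^-$.

\emph{Sufficiency.} Assume (i) and (ii), and suppose that $J\neq I_G$. Choose $b$ with least coordinate sum such that there are inequivalent monomials of degree $b$. Let $m\not\sim m'$ be any two of them. By Lemma \ref{lem:walks}, applied with the empty vertex set, and by minimality, they are the halves of a single closed even walk $\gamma$. This walk has four properties.
\begin{enumerate}[label=(\alph*)]
\item No vertex occurs at two positions of the same parity.
\item Vertices at non-consecutive positions of opposite parity are not adjacent.
\item The walk contains an ear of $G_1$ and an ear of $G_2$.
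\item The walk visits at least three distinct vertices of $W$.
\end{enumerate}
Property (a) is part of the lemma. If (b) fails because of an edge $e$, then the two positions cut $\gamma$ into odd walks $\alpha,\beta$ of length at least three. The halves of $\gamma$ are $\alpha^+\beta^-$ and $\alpha^-\beta^+$, and minimality gives
\[
 \alpha^+\beta^-\sim\alpha^-e\,\beta^-\sim\alpha^-\beta^+,
\]
a contradiction. Property (c) holds because $\gamma$ lies in neither $G_i$. If $\gamma$ meets $W$ in a set $W'$ of at most two vertices, then it lies in $G_1(W')\cup G_2(W')$. In that case (i) and Corollary \ref{cor:path} give $m\sim m'$. This proves (d).

We claim that all visits of $\gamma$ to $W$ occur at positions of one parity. Otherwise there are $p$ visits of one parity and $q$ of the other, with $1\leq p\leq q$. Since $H$ is complete, (b) shows that each of the $pq$ mixed pairs of visits is either consecutive or at the same vertex. By (c), at most $p+q-2$ pairs are consecutive. Let $r$ be the number of pairs at the same vertex; by (a), $r\leq p$. Then
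\[
 (p-1)(q-1)\leq r-1\leq p-1 ,
\]
and $\gamma$ visits $p+q-r$ distinct vertices of $W$. If $p\geq2$, then $p=q=r=2$, contrary to (d). So $p=r=1$ and $q\geq3$. A position is consecutive to only two others, so $q=3$.

Thus there are distinct $u,v,w\in W$ such that $\gamma$ consists of the edge $uw$, an even ear $\alpha$ from $w$ to $u$, an even ear $\beta$ from $u$ to $v$, and the edge $vu$. Using \eqref{eq:walk} and the edge $vw$ of $H$, we get
\[
 \gamma^+=(uw)\,\alpha^-\beta^-\sim(vw)\,\alpha^-\beta^+\sim(uv)\,\alpha^+\beta^+=\gamma^- .
\]
Each step involves only $H$ and one ear, so it takes place in $G_1$ or in $G_2$. This contradiction proves the claim.

By the claim, (a), and (c), the walk $\gamma$ is a necklace. In particular $m$ and $m'$ contain no edge of $H$. Every monomial of degree $b$ belongs to some inequivalent pair, so no monomial of degree $b$ contains an edge of $H$.

By (ii), some edge $xy$ joins odd vertices of two different ears of $\gamma$. Mark their positions, and mark a junction on each of the two arcs between them, say $u$ and $v$. The four marked positions alternate in parity. So the unmarked positions can be matched in consecutive pairs. The edges of this matching, together with $xy$ and $uv$, form a monomial of degree $b$ that contains the edge $uv$ of $H$. This is the final contradiction.
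\end{proof}

\begin{example}\label{ex:wheel}
Consider the gluing in the introduction. The graph $G_2(W')$ is bipartite unless $W'=\{u,w\}$, and $G_1(\{u,w\})$ is a $4$-cycle. So (i) holds. Every necklace has an ear between $u$ and $v$ with odd vertex $x$, and an ear between $v$ and $w$ with odd vertex $y$. The edge $xy$ prevents it from being loose. Thus the ideal splits and the K\"unneth formula holds. After $xy$ is deleted, (i) still holds, but the hexagon through all six vertices is a loose necklace.
\end{example}

Condition (i) is easy to test, while condition (ii) is not. The reduction below is a version of the one for paths with forbidden pairs \cite{GMO}.

\begin{theorem}\label{thm:hard}
Given a gluing of $G_1$ and $G_2$ along a complete graph $H$, it is coNP-complete to decide whether $I_G=I_{G_1}+I_{G_2}$. This remains true when $G_2$ is $H$ together with one vertex of degree two.
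\end{theorem}

\begin{proof}
If an inner vertex occurs at two positions of the same parity in an ear, then the part between them can be deleted. This preserves looseness. So if a loose necklace exists, there is one of polynomial length, and the problem is in coNP.

Let $\varphi$ be a Boolean formula in conjunctive normal form. Build a multigraph $\Gamma$ from a vertex $s$ to a vertex $t$ by placing the following pieces in series:
\begin{itemize}
\item a single edge;
\item for each variable, two parallel paths, one for each truth value; the path for a value has one spare edge, and one edge for each occurrence of the literal that this value makes false;
\item for each clause, a bundle of parallel edges, one for each literal in it;
\item a single edge.
\end{itemize}
Each occurrence of a literal gives two edges of $\Gamma$, which we call a \emph{pair}. Then $\varphi$ is satisfiable if and only if some path from $s$ to $t$ contains no pair.

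Let $H$ be the complete graph on $V(\Gamma)$. Form $G_1$ from $H$ by adding, for each edge $g$ of $\Gamma$, a vertex $x_g$ adjacent to the two ends of $g$, and then adding the edge $x_gx_{g'}$ for each pair $\{g,g'\}$. Form $G_2$ from $H$ by adding one vertex adjacent to $s$ and $t$.

For $|W'|\leq2$, the graph $G_2(W')$ is bipartite unless $W'=\{s,t\}$, and $G_1(\{s,t\})$ is a path. So condition (i) of Theorem \ref{thm:clique} holds. An even ear of $G_1$ with distinct ends has just one odd vertex $x_g$, possibly repeated, and it joins the ends of $g$. Hence a necklace consists of an ear of $G_2$ and a sequence of ears that follows a path from $s$ to $t$ in $\Gamma$. It is loose if and only if this path contains no pair. Therefore $I_G=I_{G_1}+I_{G_2}$ if and only if $\varphi$ is unsatisfiable.
\end{proof}

\section{Gluings that do not split}\label{sec:nonsplit}

It is now convenient to assign every edge to only one side. Let $G=G'\cup G''$, where $G'$ and $G''$ have no common edge, and put $W=V(G')\cap V(G'')$. Every gluing has this form: take $G''=G_2$ and delete the edges of $H$ from $G_1$. The ring $R$ is the tensor product of $\K[E(G')]$ and $\K[E(G'')]$. Tensor products in this section are over $\K$, and Betti numbers on each side are taken over its own polynomial ring.

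\subsection{A resolution for every gluing}
For $b\in\Z^{V(G)}$, consider the finite set
\[
 P_b=\{a\in\N G'\mid b-a\in\N G''\}.
\]
It is nonempty if and only if $b\in\N G$, and its elements agree outside $W$. Call two vectors \emph{close} if they differ by at most $2$ in every coordinate. For a finite set $P$ of vectors, let $\Delta(P)$ be the simplicial complex whose faces are the sets of pairwise close elements.

\begin{lemma}\label{lem:acyclic}
If $P_b$ is nonempty, then $\Delta(P_b)$ is acyclic.
\end{lemma}

\begin{proof}
We first show that $P_b$ has the following property:
\begin{itemize}
\item[$(*)$] any two elements are joined by a sequence of elements that is monotone in each coordinate and in which consecutive terms are close.
\end{itemize}
Form a graph $\widehat G$ from the disjoint union of $G'$ and $G''$ by adding, for each $v\in W$, a vertex $\hat v$ adjacent to the two copies $v'$ and $v''$ of $v$. Let $\hat b$ equal $b_v$ at $v'$, $v''$, and $\hat v$, and agree with $b$ elsewhere. The $G'$-part of a monomial of degree $\hat b$ has some degree $a\in P_b$, and $a_v$ is the exponent of the edge $\hat vv''$. Every $a\in P_b$ arises in this way.

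Apply Lemma \ref{lem:walks}, with the empty vertex set, to two monomials of degree $\hat b$, and exchange the halves of the walks one at a time. The exponents change monotonically, because the greatest common divisor has been removed. Each walk visits a vertex at most twice, so each exponent changes by at most $2$ at each step. This proves $(*)$.

We now prove by induction on $|P|$ that $\Delta(P)$ is acyclic for every nonempty finite $P\subseteq\Z^{V(G)}$ that satisfies $(*)$. If all elements are close, then $\Delta(P)$ is a simplex. Otherwise some coordinate $v$ has maximum $k$ and minimum at most $k-3$. Put
\[
 P^-=\{a\in P\mid a_v\leq k-1\},\qquad P^+=\{a\in P\mid a_v\geq k-2\}.
\]
These are proper subsets, and their intersection is nonempty by $(*)$. All three sets inherit $(*)$, by monotonicity. Finally, $\Delta(P)=\Delta(P^-)\cup\Delta(P^+)$ and $\Delta(P^-)\cap\Delta(P^+)=\Delta(P^-\cap P^+)$. The Mayer--Vietoris sequence completes the induction.
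\end{proof}

The next construction is in the spirit of the cellular resolutions of \cite{BS}.

\begin{construction}
Order vectors lexicographically. Let $\mathcal T_k$ be the set of $(k+1)$-element sets $T\subseteq\Z^W$ of pairwise close vectors whose least element is $0$. It is finite, and it is empty for $k\geq3^{|W|}$. For $T\in\mathcal T_k$ define monomial ideals
\[
 M'_T=\langle x^a\mid a+T\subseteq\N G'\rangle\subseteq\K[G'],\qquad
 M''_T=\langle x^c\mid c-T\subseteq\N G''\rangle\subseteq\K[G''],
\]
and put $C_k=\bigoplus_{T\in\mathcal T_k}M'_T\otimes M''_T$.

Identify the basis element $x^a\otimes x^c$ of the summand indexed by $T$ with the face $a+T$ of $\Delta(P_{a+c})$. This identifies $(C_k)_b$ with the space of $k$-chains of $\Delta(P_b)$. We give $C_\bullet$ the simplicial boundary map. This map is $R$-linear, because multiplication by an edge of $G'$ translates faces, while multiplication by an edge of $G''$ leaves them unchanged.
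\end{construction}

\begin{theorem}\label{thm:complex}
For arbitrary $G'$ and $G''$, the finite complex
\[
 \cdots\to C_2\to C_1\to C_0=\K[G']\otimes\K[G'']\to\K[G]\to0
\]
is exact. Consequently,
\[
 B_{\K[G]}(z,t)\leq\sum_kz^k\sum_{T\in\mathcal T_k}B_{M'_T}(z,t)\,B_{M''_T}(z,t)
\]
coefficientwise, and the two sides are equal at $z=-1$.
\end{theorem}

\begin{proof}
In each degree $b\in\N G$, this is the augmented chain complex of $\Delta(P_b)$, which is exact by Lemma \ref{lem:acyclic}. In other degrees it is zero. The inequality follows from the long exact sequences of $\Tor$, since $B_{M'\otimes M''}=B_{M'}B_{M''}$. The equality follows from the additivity of Hilbert series.
\end{proof}

So the Hilbert series of any gluing is given by a bilinear formula in the two sides, and the shape of the formula depends only on $|W|$.

\subsection{An exact formula for the Betti numbers}
Let $\delta$ be one of the vectors $2\e_u$ or $\e_u\pm\e_v$, with $u\neq v$ in $W$. A semigroup is \emph{$\delta$-convex} if, whenever it contains $a$ and $a+k\delta$, it contains $a+j\delta$ for $0\leq j\leq k$. We consider the hypothesis
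\begin{equation}\label{eq:convex}
 \Z G'\cap\Z^W\subseteq\Z\delta,\quad\text{and $\N G'$ and $\N G''$ are $\delta$-convex.}
\end{equation}

\begin{lemma}\label{lem:convex}
Hypothesis \eqref{eq:convex} holds in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item The graphs $G'$ and $G''$ are arbitrary, $W=\{u\}$, and $\delta=2\e_u$.
\item The graphs $G_1$ and $G_2$ are glued along a path $H$ of length $l\geq1$ from $u$ to $v$ whose inner vertices have degree two in $G_1$, the graph $G_1$ is bipartite, and $\K[G_2]$ is normal. Here $G'$ is $G_1$ without the edges and inner vertices of $H$, $G''=G_2$, and $\delta=\e_u-(-1)^l\e_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion holds in (a) because elements of $\Z G'$ have even coordinate sum. It holds in (b) because they have equal sums on the two sides of a bipartition of $G_1$.

Take monomials of $G'$ of degrees $a$ and $a+k\delta$, and exchange the halves of the walks in Lemma \ref{lem:walks} one at a time. By \eqref{eq:walk} and the inclusion, each step changes the degree by $0$ or $\pm\delta$. So $\N G'$ is $\delta$-convex. In (a) the same argument applies to $G''$. In (b) we have $\delta\in\Z H\subseteq\Z G_2$, so the convexity of $\N G_2$ follows from normality.
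\end{proof}

We now attach to each side a set of intervals, as in zigzag persistence \cite{CS}. Let $\Lambda\subseteq\Z^{V(G)}$ be the lattice of vectors with even coordinate sum. A line $a+\R\delta$ with $a\in\Lambda$ meets $\Lambda$ in $a+\Z\delta$. It is thus divided into \emph{cells}: the points of $\Lambda$ on it, and the open segments between consecutive points.

\begin{construction}
For $\Gamma=G'$ or $G''$, let $M_\Gamma\subseteq\K[\Gamma]$ be the ideal spanned by the $x^a$ with $a,a+\delta\in\N\Gamma$. Let $\iota,\mu\colon M_\Gamma\to\K[\Gamma]$ be the inclusion and multiplication by $x^\delta$. Fix $i$. Place the space $\Tor_i(\K[\Gamma],\K)_a$ on the point $a$, and the space $\Tor_i(M_\Gamma,\K)_a$ on the segment $(a,a+\delta)$. The maps $\iota$ and $\mu$ induce maps from each segment to its two ends.

On each line this is a finite-dimensional representation of a quiver of type $A$. By Gabriel's theorem \cite{Ga}, it is a direct sum of interval representations, with uniquely determined multiplicities. An interval representation has $\K$ on each cell of a connected union of cells, zero elsewhere, and identity maps between its nonzero spaces. Its support is a bounded interval of the line, which may be closed, open, or half-open. We write $\mathcal B_i(\Gamma)$ for the finite multiset of these intervals, taken over all lines.
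\end{construction}

\begin{theorem}\label{thm:bars}
Assume \eqref{eq:convex}, and let $b\in\Lambda$. Then $\beta_{i,b}(\K[G])$ is the number of pairs $(X,Y)\in\mathcal B_j(G')\times\mathcal B_k(G'')$, over all $j$ and $k$, such that either
\begin{enumerate}[label=(\roman*)]
\item $j+k=i$, and $X\cap(b-Y)$ is a point or a nonempty closed interval; or
\item $j+k=i-1$, and $X\cap(b-Y)$ is a nonempty open interval.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:convex}, each nonempty $P_b$ has the form $\{a,a+\delta,\ldots,a+r\delta\}$. The augmented chain complex of the path on these points is exact. Summing over $b$ gives an exact sequence of $R$-modules
\begin{equation}\label{eq:ses}
 0\to(M_{G'}\otimes M_{G''})(-\delta)\xrightarrow{\ \mu\otimes\iota-\iota\otimes\mu\ }\K[G']\otimes\K[G'']\to\K[G]\to0 .
\end{equation}
Let $\theta_i$ be the map induced on $\Tor_i^R(-,\K)_b$ by the first arrow. Then
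\[
 \beta_{i,b}(\K[G])=\dim\operatorname{coker}\theta_i+\dim\ker\theta_{i-1}.
\]
The $\Tor$ of a tensor product is the tensor product of the $\Tor$ modules of its factors, naturally in each factor. Hence $\theta_i$ is a direct sum of maps $\theta_{X,Y}$, indexed by the pairs in $\mathcal B_j(G')\times\mathcal B_k(G'')$ with $j+k=i$.

Put $Z=X\cap(b-Y)$; this is a union of cells. The source of $\theta_{X,Y}$ has a basis indexed by the segments in $Z$, and the target has a basis indexed by the points of $\Lambda$ in $Z$. The segment $(a,a+\delta)$ maps to $[a+\delta]-[a]$, where a term is omitted if that point is not in $Z$. If $Z$ is nonempty and closed, this map is injective with one-dimensional cokernel. If $Z$ is nonempty and open, it is surjective with one-dimensional kernel. If $Z$ is half-open or empty, it is bijective.
\end{proof}

\begin{example}\label{ex:triangle}
Let $\Gamma$ be a triangle $uxy$ and $\delta=2\e_u$. Then $\K[\Gamma]$ is a polynomial ring, and $M_\Gamma$ is generated by the edge $xy$. There are two intervals, both in $\mathcal B_0(\Gamma)$: the point $0$, and the open segment from $\e_x+\e_y$ to $\e_x+\e_y+2\e_u$. When two triangles are glued at $u$, the two points give $\beta_0=1$. The two open segments give the cubic generator of $I_G$.
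\end{example}

Triangles can be used to eliminate the ideals $M_\Gamma$ from some formulas. Write $p_\Gamma(t)=B_{\K[\Gamma]}(-1,t)$, in the standard grading.

\begin{corollary}
Let $G$ be the gluing of $G_1$ and $G_2$ at a vertex $u$, and let $G_i^\triangle$ be the gluing of $G_i$ and a triangle at $u$. Then
\[
 p_G=p_{G_1}p_{G_2}-t^{-3}\bigl(p_{G_1}-p_{G_1^\triangle}\bigr)\bigl(p_{G_2}-p_{G_2^\triangle}\bigr).
\]
If $G_1$ and $G_2$ are connected, are not bipartite, and have Cohen--Macaulay edge rings, then
\[
 \depth\K[G]=\depth\K[G_1^\triangle]+\depth\K[G_2^\triangle]-5 .
\]
\end{corollary}

\begin{proof}
Put $q_i=B_{M_{G_i}}(-1,t)$. By \eqref{eq:ses}, $p_G=p_{G_1}p_{G_2}-tq_1q_2$. The same equation and Example \ref{ex:triangle} give $p_{G_i^\triangle}=p_{G_i}-t^2q_i$, which proves the first formula.

Under the additional hypotheses, the middle term of \eqref{eq:ses} has depth $|V(G)|+1>\dim\K[G]$. The depth lemma gives $\depth\K[G]=\depth M_{G_1}+\depth M_{G_2}-1$. For a triangle the ideal $M_\Gamma$ has depth three, so $\depth\K[G_i^\triangle]=\depth M_{G_i}+2$.
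\end{proof}

\section{Future directions}\label{sec:future}

For gluings that do not split and do not satisfy \eqref{eq:convex}, Theorem \ref{thm:complex} determines the Hilbert series but only bounds the Betti numbers. The normality assumption in Lemma \ref{lem:convex}(b) cannot simply be omitted. If $G_2$ is a path of length two from $u$ to $v$ with a triangle attached at each end, then $\N G_2$ is not $(\e_u-\e_v)$-convex.

\begin{question}
Is there an exact formula like that of Theorem \ref{thm:bars} for any two graphs that meet in two vertices? In particular, is there one for two non-bipartite graphs glued along an edge?
\end{question}

The complete graph in the proof of Theorem \ref{thm:hard} grows with the input. That theorem also concerns a prescribed gluing, whereas \cite[Question 5.1]{FHKV} and \cite{KT1,KT2} concern the existence of some splitting.

\begin{question}
Can a loose necklace be found in polynomial time when $H$ is a triangle? What is the complexity of deciding whether $I_G$ has a toric splitting into two strictly smaller ideals?
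\end{question}

\end{document}
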